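\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,geometry}

\newcommand{\st}{\ : \ }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Lor}{\mathcal{L}}
\newcommand{\co}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scalar}[2]{\langle #1 , #2\rangle}
\DeclareMathOperator{\mathspan}{span}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof for the maximal exponent of the Lorentz cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aubrun and Bai that the $n$-dimensional Lorentz cone has maximal exponent $n$. The upper bound needs only the Cauchy--Schwarz inequality and the Cayley--Hamilton theorem. It is attained by an explicit companion matrix.
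\end{abstract}

\maketitle

This note concerns the iterates of linear maps which preserve the \emph{Lorentz cone}
\[ \Lor_n = \{ (u,s) \in \R^{n-1} \times \R \st s \geq \|u\| \}, \]
where $\|\cdot\|$ is the Euclidean norm. A linear map $\Psi : \R^n \to \R^n$ is called \emph{positive} when it sends $\Lor_n$ into itself, and \emph{strictly positive} when it sends $\Lor_n \setminus \{0\}$ into the interior $\inter(\Lor_n)$. A positive map is \emph{primitive} when one of its powers $\Psi^k$, $k \geq 1$, is strictly positive, and the least such $k$ is its \emph{primitivity index} $\gamma(\Psi)$. We give a new proof of the following result \cite[Theorem~1]{AB}.

\begin{theorem}[Aubrun--Bai] \label{theorem:main}
For every $n \geq 1$, each primitive map $\Psi : \R^n \to \R^n$ satisfies $\gamma(\Psi) \leq n$, and equality holds for at least one of them.
\end{theorem}

Both halves of the proof compare the values of the quadratic form defining the cone at $x$ and at $\Psi x$. For the upper bound, we show that along an orbit which stays on the boundary for $n$ steps, each further step multiplies the form by a constant, so that the orbit never leaves the boundary. For the example, we use a shift which adds to the form a positive multiple of the square of the last coordinate.

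Section~\ref{section:background} recalls two elementary properties of the Lorentz cone and discusses earlier work. Section~\ref{section:upperbound} proves the inequality $\gamma(\Psi) \leq n$, and Section~\ref{section:lowerbound} gives the map for which it is an equality.

\section{Introduction} \label{section:background}

\subsection{Cones, the Lorentz form}

The definitions above make sense for any closed convex cone with nonempty interior which contains no line, and they are invariant under linear isomorphisms. The supremum of the primitivity indices is the \emph{maximal exponent} of the cone.

For $x=(u,s)$ and $y=(v,t)$ in $\R^{n-1} \times \R$, put
\[ [x,y] = st - \scalar{u}{v}, \qquad q(x) = [x,x]. \]
The bilinear form $[\cdot,\cdot]$ is symmetric and nondegenerate. On $\Lor_n$, the function $q$ is positive at interior points and zero at boundary points.

\subsection{Duality}

The following standard lemma is the self-duality of $\Lor_n$, together with its equality case.

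\begin{lemma} \label{lemma:duality}
Let $y \in \R^n$.
\begin{enumerate}
\item[(a)] We have $y \in \Lor_n$ if and only if $[x,y] \geq 0$ for every $x \in \Lor_n$.
\item[(b)] If $y \in \Lor_n$ and $[x,y]=0$ for some $x \in \Lor_n \setminus \{0\}$, then $y$ is a multiple of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=(u,s)$ and $y=(v,t)$. If both are in $\Lor_n$, then $\scalar{u}{v} \leq \|u\| \, \|v\| \leq st$. For the converse in (a), the choices $x=(0,1)$ and $x=(v,\|v\|)$ give $t \geq 0$ and $t\|v\| \geq \|v\|^2$, hence $t \geq \|v\|$. In (b), we have $s>0$ and $\scalar{u}{v}=st$, so
\[ \|sv-tu\|^2 = s^2\|v\|^2 + t^2\|u\|^2 - 2s^2t^2 \leq 0 \]
and $y = (t/s)x$.
\end{proof}

\subsection{Related works}

Wielandt \cite{Wielandt} found the maximal exponent $(n-1)^2+1$ of the orthant $\R_+^n$. Polyhedral cones were treated by Loewy and Tam \cite{LT}. Companion matrices provide extremal examples in that setting too.

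The only earlier proof of Theorem~\ref{theorem:main} that we know is the one in \cite{AB}. It first passes to affine self-maps of a ball through the Krein--Rutman theorem. For the upper bound, it uses the action of the projective group of the ball to show that an ellipsoid contained in the ball meets the sphere in a subsphere, and then studies a chain of subspheres. Its extremal map is assembled from a contraction between two circles of latitude, a realization of a Gram matrix and an extension of a partial isometry; a separate argument shows that this map is primitive.

The present proof needs none of these steps, but it owes two ideas to \cite{AB}. The first is that the boundary points which are sent to the boundary obey a linear condition: Lemma~\ref{lemma:scaling} takes the place of the statement on subspheres. The second is to obtain the example by shifting a sequence of boundary points. In \cite{AB} the Lorentz products of distinct points of the sequence are $c^{\min(i,j)}$ for some $c<1$. Here they are all equal to $1$, and using the points as a basis makes the map explicit.

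The Cayley--Hamilton step is borrowed from the usual proof of Pt\'ak's theorem \cite{Ptak}, which says that a contraction $A$ of an $n$-dimensional Euclidean space with spectral radius less than $1$ satisfies $\|A^n\|<1$. That proof uses the subspace $\ker(I-A^*A)$, and we use the Lorentzian analogue $T$ of $A^*A$. This operator is well known in polarization optics \cite{GK}. Lemma~\ref{lemma:scaling} is also close to a theorem of Loewy and Schneider \cite{LS}: for a positive map $\Psi$ of rank other than $1$, the form $q \circ \Psi - \mu q$ is positive semidefinite for some $\mu \geq 0$. Hildebrand \cite{Hildebrand} derived such an inequality from the $S$-lemma. None of these results is used below.

\section{Upper bound on the primitivity index} \label{section:upperbound}

The main point is that a positive map rescales $q$ on the span of the vectors of the cone which it sends to the boundary.

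\begin{lemma} \label{lemma:scaling}
Let $\Psi$ be a positive map and let $Z = \{ x \in \Lor_n \st q(\Psi x)=0 \}$. There is $\mu \in \R$ such that $q(\Psi x) = \mu \, q(x)$ for every $x \in \mathspan(Z)$.
\end{lemma}

\begin{proof}
Define a linear map $T : \R^n \to \R^n$ by the relation $[Tx,y] = [\Psi x,\Psi y]$. By Lemma~\ref{lemma:duality}(a), this quantity is nonnegative for $x,y \in \Lor_n$, and therefore $T(\Lor_n) \subset \Lor_n$. If $x \in Z \setminus \{0\}$, then $[Tx,x]=0$, so Lemma~\ref{lemma:duality}(b) gives $Tx = \mu_x x$ for some $\mu_x \in \R$. For $x,y \in Z \setminus \{0\}$ we get
\[ \mu_x [x,y] = [\Psi x,\Psi y] = \mu_y [x,y]. \]
Thus $\mu_x=\mu_y$ when $[x,y] \neq 0$. When $[x,y]=0$, the vectors $x$ and $y$ are proportional by Lemma~\ref{lemma:duality}(b), and again $\mu_x=\mu_y$. Hence $T$ acts on $\mathspan(Z)$ as a scalar $\mu$, and on this subspace $q(\Psi x) = [Tx,x] = \mu \, q(x)$.
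\end{proof}

Now let $\Psi$ be primitive. Then $\Psi z \in \inter(\Lor_n)$ for some $z \in \Lor_n$. It follows that $\Psi$ preserves $\inter(\Lor_n)$: for an interior point $x$ and a small $\varepsilon>0$ we have $x-\varepsilon z \in \Lor_n$, so that $\Psi x \in \varepsilon \Psi z + \Lor_n \subset \inter(\Lor_n)$.

Suppose that $\Psi^n x \notin \inter(\Lor_n)$ for some $x \in \Lor_n \setminus \{0\}$. Then $x,\Psi x,\dots,\Psi^n x$ all lie on the boundary. In particular $q(x)=0$, and $x,\Psi x,\dots,\Psi^{n-1}x$ belong to $Z$. By the Cayley--Hamilton theorem, $\Psi^k x \in \mathspan(Z)$ for every $k \geq 0$. Lemma~\ref{lemma:scaling} then gives
\[ q(\Psi^k x) = \mu^k q(x) = 0 \qquad \textnormal{for every } k \geq 1, \]
which contradicts primitivity. So $\Psi^n$ is strictly positive and $\gamma(\Psi) \leq n$.

\section{A map with primitivity index $n$} \label{section:lowerbound}

For $n=1$ the identity map has index $1$, so we assume $n \geq 2$. We use a copy of the Lorentz cone whose boundary contains the canonical basis $e_1,\dots,e_n$. Set $\one = (1,\dots,1)$ and
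\[ \sigma(x) = x_1+\dots+x_n, \qquad Q(x) = \sigma(x)^2 - \|x\|^2, \qquad \co = \{ x \in \R^n \st \sigma(x) \geq \|x\| \}. \]
If $x = u + t\one/\sqrt{n}$ with $u \in \one^\perp$, then $\sigma(x) = t\sqrt{n}$ and $Q(x) = (n-1)t^2 - \|u\|^2$. After identifying $\one^\perp$ isometrically with $\R^{n-1}$, the linear isomorphism $x \mapsto (u,t\sqrt{n-1})$ therefore carries $\co$ onto $\Lor_n$ and $Q$ to $q$. It is thus enough to find a map of index $n$ for the cone $\co$. We take
\[ \Phi(x_1,\dots,x_n) = (0,x_1,\dots,x_{n-1}) + \frac{x_n}{n-1} \, \one . \]

\begin{lemma} \label{lemma:identities}
For every $x \in \R^n$,
\[ \sigma(\Phi x) = \sigma(x) + \frac{x_n}{n-1} \qquad \textnormal{and} \qquad Q(\Phi x) = Q(x) + \frac{n}{n-1} \, x_n^2 . \]
\end{lemma}

\begin{proof}
Put $y = (0,x_1,\dots,x_{n-1})$ and $m = x_n/(n-1)$, so that $\Phi x = y + m\one$. Then $\sigma(\Phi x) = \sigma(y)+nm = \sigma(x)+m$. The second identity follows by subtracting the expansions
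\begin{align*}
Q(\Phi x) &= Q(y) + 2(n-1)m \, \sigma(y) + n(n-1)m^2, \\
Q(x) &= Q(y) + 2x_n \, \sigma(y). \qedhere
\end{align*}
\end{proof}

For $x \in \co$, the lemma gives $\sigma(\Phi x) \geq \sigma(x) - \|x\| \geq 0$ and $Q(\Phi x) \geq Q(x) \geq 0$. Hence $\Phi(\co) \subset \co$.

Next, let $x \in \co \setminus \{0\}$ and let $j$ be the largest index with $x_j \neq 0$. The map $\Phi$ simply shifts the vectors whose last coordinate is zero, so the last coordinate of $\Phi^{n-j}x$ is $x_j$. Applying the lemma $n$ times, we obtain
\[ Q(\Phi^n x) = Q(x) + \frac{n}{n-1} \sum_{k=0}^{n-1} (\Phi^k x)_n^2 \geq \frac{n}{n-1} \, x_j^2 > 0, \]
so $\Phi^n x \in \inter(\co)$. On the other hand, for $0 \leq k \leq n-1$ the vector $\Phi^k e_1 = e_{k+1}$ lies on the boundary of $\co$. Therefore $\Phi$ is primitive with index exactly $n$, and Theorem~\ref{theorem:main} is proved.

\end{document}
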